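\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Machine Learning for Multi-messenger Inference: Error Bounds and the Minimax Cost of Combining Messengers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
A recent proposal for dark matter searches assigns a neural network to each messenger and merges the outputs into a joint posterior. It leaves the error of the merger unquantified. In this work we bound that error and determine how small it can be made. Let $K$ conditionally independent channels have posterior networks with excess training loss at most $\eps$, and prior-to-posterior volume ratio at most $V$. We prove that: i) the usual product of posteriors can be arbitrarily wrong for every $\eps>0$; ii) normalizing each network over $M$ simulations of its own channel gives a mean Kullback--Leibler error of at most $\frac52K(\eps+\eta)$ for $V\ge2$, where $\eta=\log[(M+V)/(M+1)]$, and of at most $K\eps$ as $M\to\infty$; iii) for $K\ge3$, no method with the same simulation budget can guarantee less than $\frac1{10}K(\eps+\eta)-\log(1/\eps)$, even with adaptive simulations and a trained joint network. The upper bound needs no smoothness, Gaussianity, retraining or joint simulation. It yields a coverage guarantee, and consistency of the combined posterior whenever each channel carries finite information. The cost of a reliable combination is thus set by the volume ratio of a single channel, which can be exponentially smaller than that of the joint analysis.
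\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and State-of-the-Art}
\noindent
A model of dark matter (DM) may predict gamma rays, high-energy neutrinos and a stochastic gravitational-wave (GW) background at once. These signals are recorded by different collaborations, each with its own simulator and, increasingly, its own trained network. A global test of the model requires a rule for combining them.

Addazi et al.~\cite{Addazi} propose to encode each messenger with a dedicated network and to merge the results in one inference architecture. They present this as a conceptual template, and list calibration and posterior consistency among the unresolved problems. Our aim is to turn the template into a method with proved guarantees.

\subsection{Joint and compositional inference}
\noindent
One approach trains a single network on all channels~\cite{Schmitt,Shen}, and so requires joint simulations. A second one trains a posterior estimator $q_k$ for each channel and uses the product rule
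\begin{equation}\label{eq:prod}
q_{\rm prod}(\theta|x_1,\dots,x_K)\propto\pi(\theta)^{1-K}\prod_{k=1}^Kq_k(\theta|x_k),
\end{equation}
where $\pi$ is the prior. This rule is exact for exact posteriors and conditionally independent data. It underlies compositional score methods~\cite{Geffner,Linhart} and their recent applications to heterogeneous probes and to Galactic data~\cite{Munteanu,Gunes}.

A third approach multiplies normalized neural likelihoods~\cite{SNL}. Their errors add, by the chain rule for relative entropy, but each experiment must then learn a density for its data or summaries. Posterior networks are trained with a different loss, to which this argument does not apply directly.

\subsection{State of the Art of error control}
\noindent
For a single network, Ref.~\cite{Frazier} derives posterior concentration from regularity conditions and an assumed learning rate. Ref.~\cite{Zhu} proves consistency for compact network classes with a dominated loss.

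For compositions, Ref.~\cite{Touron1} bounds the error of the composed score in a Gaussian setting. It assumes that each network is accurate under the \emph{combined} posterior, which is not the distribution used in training. The tuning of the subsequent sampler is studied in Ref.~\cite{Touron2}. Ref.~\cite{Stevenson} shows that small local errors need not give an accurate Gibbs-type composition. Closest in spirit to our upper bound is Ref.~\cite{Jiang}, where centering a learned likelihood score makes the accumulated score error linear, instead of quadratic, in the number of events. That analysis concerns differentiable likelihoods and a score-matching loss.

The normalization we use is an existing idea. Division by the averaged network output appears in speech recognition~\cite{Manohar} and in retrieval~\cite{Smith,Bogolin}, and learned likelihood ratios are normalized on reference samples in collider physics~\cite{Maier,Sandesara}. The version that includes the observation in the average is the InfoNCE ratio~\cite{Oord}. The symmetry argument in Step 1 of our first theorem is the one used for that ratio in Ref.~\cite{Poole}.

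\subsection{Perspective and scope}
\noindent
Our contribution consists of two theorems. The first bounds the error of the combined posterior by the ordinary training losses of arbitrary networks, at a finite simulation budget. The second is a lower bound for all methods, which matches the first up to a constant factor and an additive logarithm. We are not aware of an earlier result of either kind. The work is analytic, and no numerical experiment is reported.

\section{Models of the messengers}

\subsection{Channels, networks and errors}
\noindent
All spaces are standard Borel and logarithms are natural. We write $\KL$ for relative entropy, and $\kl(a\|b)$ for its value between two Bernoulli laws.

The theory parameter $\theta$ has prior $\pi$. It may include a discrete model label and shared nuisance parameters. The data $x_k$ of channel $k$ have law $P_k(\cdot|\phi_k)$, where $\phi_k=g_k(\theta)$. For example, $\phi_k$ may be a mass and a lifetime for gamma rays, or the strength, duration and temperature of a phase transition for GWs.

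Channel $k$ is trained under its own prior $\pi_k$. We write $\E_k$ for the mean over $\pi_k(d\phi)P_k(dx|\phi)$, and $m_k$ for the marginal law of $x$. With $p_k$ the exact posterior and $q_k$ the learned one, define the density ratios
\begin{equation}
r_k(\phi,x)=\frac{p_k(\phi|x)}{\pi_k(\phi)}=\frac{dP_k(\cdot|\phi)}{dm_k}(x),\qquad s_k(\phi,x)=\frac{q_k(\phi|x)}{\pi_k(\phi)}.
\end{equation}
We assume throughout that the mutual information $I_k=\E_k\log r_k$ is finite. Four quantities enter the analysis.
\begin{itemize}
\item {\bf Excess loss.} $\eps_k=\E_k\log(r_k/s_k)$ is the expected log-loss of the network minus that of the exact posterior. It includes any information discarded by the encoder.
\item {\bf Volume ratio.} $V_k=\E_kr_k\in[1,\infty]$. For a flat prior, this is the mean ratio of the prior volume to the effective posterior volume $(\int p_k^2\,d\phi)^{-1}$.
\item {\bf Prior mismatch.} $w_k$ is a constant such that the law of $g_k(\theta)$ under $\pi$ is at most $w_k\pi_k$.
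\item {\bf Residual dependence.} $\Delta=\E_{\theta\sim\pi}\KL\big(P(\cdot|\theta)\,\|\bigotimes_kP_k(\cdot|g_k(\theta))\big)$, where $P(\cdot|\theta)$ is the joint law of $x=(x_1,\dots,x_K)$. It vanishes for conditionally independent channels.
\end{itemize}
We call a problem \emph{matched} if $\Delta=0$ and all $w_k=1$. The risk of a combined posterior $\hat q$ is
\begin{equation}
R=\E\,\KL\big(p(\cdot|x)\,\|\,\hat q\big).
\end{equation}
Here $p(\cdot|x)$ is the exact posterior given all the raw data. The mean is over the prior predictive law of $x$ and over any simulations used to build $\hat q$.

\subsection{Instability of the product rule}
\noindent
{\bf Proposition 1.} \emph{Take any matched problem with $K\ge2$, $\phi_k=\theta$ and a non-atomic prior, and any $\delta\in(0,1)$. There is a sequence of estimators with $\eps_k\le-\log(1-\delta)$ along which the risk of Eq.~\eqref{eq:prod} diverges, and its mean total variation distance from the exact posterior tends to one.}

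\medskip\noindent
\emph{Proof.} Choose a region $A$ of prior mass $a$ and put
\begin{equation}\label{eq:spike}
s_k=(1-\delta)\,r_k+\delta\,\mathbf 1_A/a .
\end{equation}
Since $s_k\ge(1-\delta)r_k$, the bound on $\eps_k$ holds. The measure $\pi\prod_ks_k$ gives $A$ a weight of at least $\delta^Ka^{1-K}$. It gives the complement at most $Z(x)=\int\prod_kr_k\,d\pi$, which is almost surely finite and independent of $A$. Hence $q_{\rm prod}(A|x)\to1$ as $a\to0$, while the exact posterior mass of $A$ has mean $a$. This gives the claim on total variation. Data processing for the event $\theta\in A$ gives $R\to\infty$. $\square$

\medskip
Smooth errors can be equally harmful. With a prior $\mathcal N(0,1)$, let two networks each contain a component $\mathcal N(0,2)$ of arbitrarily small weight $\delta$. Then $q_1q_2/\pi$ is bounded below by a positive constant and cannot be normalized.

\section{Machine Learning applied to the combination of messengers}

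\subsection{Normalization over a bank of simulations}
\noindent
For each channel, draw a bank $x_k^1,\dots,x_k^{M_k}$ of $M_k\ge1$ independent datasets from $m_k$. The banks are independent of one another, of the training sets and of the observations. Denote the observed dataset by $x_k^0$, and define
\begin{equation}\label{eq:rule}
\hat\ell_k(\phi)=\frac{(M_k+1)\,q_k(\phi|x_k^0)}{\sum_{j=0}^{M_k}q_k(\phi|x_k^j)},\qquad
\hat q(d\theta)\propto\pi(d\theta)\prod_{k=1}^K\hat\ell_k(g_k(\theta)),
\end{equation}
with $\hat\ell_k=1$ where the denominator vanishes. Each network is thus divided by its own average output, in place of the prior. The density of $\pi_k$ is never needed, and the normalizing integral is finite because $\hat\ell_k\le M_k+1$.

\subsection{Error of the combined posterior}
\noindent
{\bf Theorem 1.} \emph{For arbitrary networks with finite $\eps_k$, the rule \eqref{eq:rule} satisfies}
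\begin{equation}\label{eq:main}
R\le\Delta+\sum_{k=1}^Kw_kB_k,\qquad
B_k=\eps_k+\E_k\log\frac{M_k+r_k}{M_k+1}+2\sqrt{\eps_k\,\E_k\frac{r_k}{M_k+r_k}} .
\end{equation}
\emph{One has $B_k\to\eps_k$ as $M_k\to\infty$. If $V_k$ is finite, then}
\begin{equation}\label{eq:BV}
B_k\le\eps_k+\log\frac{M_k+V_k}{M_k+1}+2\sqrt{\frac{\eps_kV_k}{M_k+V_k}},
\end{equation}
\emph{and in particular $B_k\le4\eps_k$ when $M_k\ge V_k/\eps_k$.}

\medskip\noindent
\emph{Proof.} {\bf Step 1: a normalized surrogate model.} Let $\omega_k=(x_k^0,\dots,x_k^{M_k})$ and $\mu_k=m_k^{\otimes(M_k+1)}$. Fix $\phi$, and let each of the $M_k+1$ datasets in turn play the role of the observation. The resulting values of $\hat\ell_k(\phi)$ add up to $M_k+1$, and by symmetry they have the same mean under $\mu_k$. Therefore $\int\hat\ell_k(\phi)\,d\mu_k=1$, and $Q_k(\cdot|\phi)=\hat\ell_k(\phi)\mu_k$ is a probability law. Put $\omega=(\omega_1,\dots,\omega_K)$ and
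\begin{equation}
Q(d\theta,d\omega)=\pi(d\theta)\prod_kQ_k(d\omega_k|g_k(\theta)).
\end{equation}
Under $Q$, the conditional law of $\theta$ given $\omega$ is exactly $\hat q$.

{\bf Step 2: the chain rule.} Let $P$ be the true law of $(\theta,\omega)$. The banks carry no information on $\theta$, so under $P$ the conditional law of $\theta$ is $p(\cdot|x)$. We expand $\KL(P\|Q)$ by conditioning first on $\omega$ and then on $\theta$:
\begin{equation}
R+\KL(P_\omega\|Q_\omega)=\KL(P\|Q)=\Delta+\sum_k\E_{\theta\sim\pi}D_k(g_k(\theta)),
\end{equation}
where $D_k(\phi)=\KL\big(P_k(\cdot|\phi)\otimes m_k^{\otimes M_k}\,\|\,Q_k(\cdot|\phi)\big)$. Since $D_k\ge0$, each term of the sum is at most $w_k\int D_k\,d\pi_k$. Hence
\begin{equation}\label{eq:step2}
R\le\Delta+\sum_kw_k\,\E_k\log(r_k/\hat\ell_k),
\end{equation}
where $\E_k$ now also averages over the bank. It remains to treat one channel, and we drop the index $k$ on all quantities except the prior.

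{\bf Step 3: averaging over the bank.} Define
\begin{equation}
z(\phi)=\int s(\phi,x)\,m(dx),\qquad \ell=s/z,\qquad u=\ell/r .
\end{equation}
We have $\int z\,d\pi_k=1$, and $z>0$ almost everywhere because $\eps$ is finite. Also $\E u\le\iint\ell\,dm\,d\pi_k=1$. Jensen's inequality, applied to $u$ and to $z$, gives
\begin{equation}\label{eq:epsprime}
0\le\eps':=-\E\log u=\eps+\E\log z\le\eps .
\end{equation}
Each bank term $s(\phi,x^j)$ has conditional mean $z(\phi)$. A further use of Jensen's inequality yields
\begin{equation}\label{eq:step3}
\E\log\frac r{\hat\ell}\le\E\log\frac rs+\E\log\frac{s+Mz}{M+1}=\eps'+\E\log\frac{M+\ell}{M+1}.
\end{equation}

{\bf Step 4: removing the network from the last term.} The triangle inequality in the plane gives $\sqrt{M+\ell}\le\sqrt{M+r}+\sqrt r\,|\sqrt u-1|$. With $\log(1+t)\le t$, it follows that
\begin{equation}\label{eq:step4}
\log(M+\ell)\le\log(M+r)+2\sqrt{\frac r{M+r}}\;|\sqrt u-1| .
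\end{equation}
From $\E u\le1$ and $2(1-\sqrt u)\le-\log u$ we obtain $\E(\sqrt u-1)^2\le2\,\E(1-\sqrt u)\le\eps'$. We now average Eq.~\eqref{eq:step4}, apply the Cauchy--Schwarz inequality, and insert the result in Eqs.~\eqref{eq:step3} and \eqref{eq:step2}. This proves Eq.~\eqref{eq:main}.

The limit follows by dominated convergence, since $\log(1+r)$ is integrable when $I$ is finite. Equation~\eqref{eq:BV} follows from concavity in $r$. For $M\ge V/\eps$, both the logarithm and $V/(M+V)$ are at most $\eps$. $\square$

\medskip
With an infinite bank, $\hat\ell_k$ is replaced by $\ell_k=s_k/z_k$. Steps 1 and 2, together with Eq.~\eqref{eq:epsprime}, then give $R\le\Delta+\sum_kw_k\eps_k$.

The theorem applies to every subset of the channels, so a missing messenger requires no retraining. The same networks and banks also serve every DM model for which the $w_k$ are finite.

\subsection{Illustrative three-messenger pipeline}
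\noindent
Consider gamma rays, neutrinos and GWs, with networks of the form \eqref{eq:spike} for $\delta=10^{-2}$ and $a=10^{-4}$. Each network leaks one per cent of its mass into the same small corner $A$ of the prior, at a cost $\eps_k<0.011$. Suppose that the three observations give only weak limits, with $r_k\le2$ for all $\theta$.

Then $Z(x)\le4$, while the product rule gives $A$ a weight of at least $100$. It therefore places more than $96\%$ of the posterior in a region that the data do not single out.

The infinite-bank rule has $z_k=1-\delta+\delta\mathbf 1_A/a$. Outside $A$ it returns $\ell_k=r_k$ exactly, and inside $A$ it returns $\ell_k<1.01$. The weight of $A$ falls below $1.1\times10^{-4}$.

\section{Constraints on arbitrary methods of combination}

\subsection{The minimax risk}
\noindent
We now ask whether a better rule, or a trained joint network, could avoid the bank. Consider all matched problems with $K$ channels, $\eps_k\le\eps$ and $V_k\le V$. A \emph{method} knows the priors, the maps $g_k$ and the networks, and sees the raw observations. It may call the simulators $KM$ times in total, each call returning one dataset of one channel. It may choose the channels and parameter values adaptively, after seeing the data, and it may return any distribution.

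This class contains tempered and weighted products, sequential schemes, and any joint network trained on $M$ joint simulations. Let $R^*$ be the infimum over methods of the worst-case risk.

\medskip\noindent
{\bf Theorem 2.} \emph{Let $M\ge1$, $V\ge2$, $0<\eps\le\log2$ and $\eta=\log[(M+V)/(M+1)]$. Then}
\begin{align}
R^*&\le\tfrac52K(\eps+\eta),\label{eq:a}\\
R^*&\ge K\eps,\label{eq:b}\\
R^*&\ge K\max\{\eta/2,\ \eta-1\}-\eta-K\eps/e-\log(1/\eps).\label{eq:c}
\end{align}
\emph{In particular, for $K\ge3$,}
\begin{equation}\label{eq:minimax}
\tfrac1{10}K(\eps+\eta)-\log(1/\eps)\le R^*\le\tfrac52K(\eps+\eta).
\end{equation}

For Eq.~\eqref{eq:a}, note that $\eta\ge1-e^{-\eta}=(V-1)/(M+V)\ge V/[2(M+V)]$. Equation~\eqref{eq:BV} then gives $B_k\le\eps+\eta+2\sqrt{2\eps\eta}\le(1+\sqrt2)(\eps+\eta)$.

Equations~\eqref{eq:b} and \eqref{eq:c} are proved in the next two subsections. For $K\ge3$, Eq.~\eqref{eq:c} implies $R^*\ge K\eta/6-K\eps/e-\log(1/\eps)$. Adding $(1/6+1/e)$ times Eq.~\eqref{eq:b}, and using $7/6+1/e<5/3$, gives Eq.~\eqref{eq:minimax}.

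\subsection{Information missed by the networks}
\noindent
Let $\theta$ be uniform on $\{\pm1\}^K$. Channel $k$ reports a label $\lambda_k$, uniform on $\{1,\dots,U\}$, and the bit $\sigma_k(\lambda_k)\theta_k\xi_k$. The signs $\sigma_k(\lambda)$ specify the simulator. The noise $\xi_k=\pm1$ is independent, with entropy $\log2-\eps$. Let the networks return the prior. Then $\eps_k=I_k=\eps$ and $V_k\le2$, and the joint mutual information is $K\eps$, so that
\begin{equation}
R=K\eps-\E\log[2^K\hat q(\theta)] .
\end{equation}
Draw all the signs independently and uniformly. Reveal to the method the $KM$ labels that its calls will use, with the signs of every channel at those labels. Except with probability $K^2M/U$ at most, none of the observed labels is among them. In that case $\theta$ is uniform given everything the method knows, and the conditional mean of $\log[2^K\hat q(\theta)]$ is at most zero. Otherwise it is at most $K\log2$. Letting $U\to\infty$ proves Eq.~\eqref{eq:b}.

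\subsection{Coincidence searches with noisy cells}
\noindent
The second construction is a coincidence search in which a few unidentified cells, such as sky pixels or templates, have a raised background.

{\bf The model.} A source occupies one of $J$ cells, with uniform prior. Put $T=e^\eta$, so that $1<T<V$. Cell $i$ has a background probability $b_i$, equal to $\beta_0=1/V$ for a quiet cell and to $\beta_1=T/V$ for a noisy one. A background map is a random set that contains each cell $i$ independently with probability $b_i$. Channel $k$ reports $x_k=Y_k\cup\{\theta\}$, where the $Y_k$ are independent maps. Every network returns the uniform distribution on $x_k$.

{\bf Admissibility.} Let $\nu(x)$ be the probability that a background map equals $x$. One channel has likelihood $\nu(x)\mathbf 1[\theta\in x]/b_\theta$, and hence posterior $p_k(\theta|x)=b_\theta^{-1}/\sum_{i\in x}b_i^{-1}$ on $x$. For any $f\ge0$,
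\begin{equation}
\E_k\big[f(x)\,p_k(\theta|x)\big]=\frac1J\sum_{x\ne\emptyset}\nu(x)f(x)\frac{\sum_{i\in x}b_i^{-2}}{\sum_{i\in x}b_i^{-1}}\le\frac VJ\sum_x\nu(x)f(x).
\end{equation}
The choice $f=J$ gives $V_k\le V$. The choice $f=|x|$, with Jensen's inequality, gives
\begin{equation}
\eps_k=\E_k\log\big[|x|\,p_k(\theta|x)\big]\le\log[1+\hat h(T-1)]\le\hat h(T-1),
\end{equation}
where $\hat h$ is the fraction of noisy cells.

Now make each cell noisy independently with probability $h=\eps/T$. By Chebyshev's inequality, the condition $\hat h(T-1)\le\eps$ fails with probability $O(1/J)$. Replacing $\hat q$ by $(1-1/J)\hat q+J^{-2}$ raises every risk by at most $-\log(1-1/J)$, and caps it at $2\log J$. The inadmissible configurations therefore contribute $o(1)$ as $J\to\infty$. It suffices to bound from below the risk averaged over all configurations,
\begin{equation}
\bar R=\E\log[J\,p(\theta|x)]-\E\log[J\,\hat q(\theta)] .
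\end{equation}

{\bf The exact posterior.} On $\bigcap_kx_k$ we have $p(\theta|x)=b_\theta^{-K}/\sum_{i\in\cap_kx_k}b_i^{-K}$. Given $\theta$ and the rates, the denominator has mean $b_\theta^{-K}+J-1\le V^K+J$. Writing $b=b_\theta$, Jensen's inequality gives
\begin{equation}\label{eq:first}
\E\log[J\,p(\theta|x)]\ge-K\,\E\log b-\log(1+V^K/J).
\end{equation}

{\bf The method.} Give the method $n=KM$ independent background maps. It can reproduce any adaptive sequence of calls by adding the chosen cell to the next map, so this can only help it. We condition on its internal randomness.

Let $c\in\{0,1\}^n$ record which of these maps contain the cell $\theta$. Let $P_\theta$ be the law of the observations and maps, averaged over the rates, and let $P_\emptyset$ be the same law without a source. Cells are independent under both laws, which differ only at the cell $\theta$. On the support of $P_\theta$ we therefore have $P_\emptyset/P_\theta=\E[b^K|c]$. Consequently
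\begin{equation}
\E\big[J\,\hat q(\theta)\,\E[b^K|c]\big]\le\sum_{\rm data}P_\emptyset({\rm data})\sum_\theta\hat q(\theta|{\rm data})=1 .
\end{equation}
Jensen's inequality and Eq.~\eqref{eq:first} now give
\begin{equation}\label{eq:bayes}
\bar R\ge\E\log\E[b^K|c]-K\,\E\log b-o(1).
\end{equation}

{\bf Evaluation.} Let $F_0$ and $F_1$ be the laws of $c$ for a quiet and a noisy cell, and put $F=(1-h)F_0+hF_1$. Keeping only the noisy term gives $\E[b^K|c]\ge h\beta_1^KF_1(c)/F(c)$. By convexity, $\KL(F\|F_1)\le(1-h)\,n\,\kl(\beta_0\|\beta_1)$. Also $\E\log b=\log\beta_1-(1-h)\eta$. Letting $J\to\infty$ in Eq.~\eqref{eq:bayes}, we find
\begin{equation}\label{eq:G}
R^*\ge(1-h)KG-\log(1/h),\qquad G=\eta-M\,\kl(\beta_0\|\beta_1)\le\eta .
\end{equation}
Our choice of $T$ makes $(1-\beta_0)/(1-\beta_1)=1+1/M$, so that
\begin{equation}
G=\Big(1+\frac MV\Big)\eta-\Big(1-\frac1V\Big)M\log\Big(1+\frac1M\Big).
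\end{equation}
This shows at once that $G\ge\eta-1$. Next we use $2(t-1)/(t+1)\le\log t\le(t-1/t)/2$, valid for $t\ge1$, at $t=T$ and at $t=1+1/M$:
\begin{equation}
\Big(\frac12+\frac MV\Big)\eta\ge\Big(1-\frac1V\Big)\frac{2M+V}{2M+V+1}\ge\Big(1-\frac1V\Big)\frac{2M+1}{2M+2}\ge\Big(1-\frac1V\Big)M\log\Big(1+\frac1M\Big).
\end{equation}
Hence $G\ge\eta/2$. Finally, $hG\le\eps\eta e^{-\eta}\le\eps/e$ and $\log(1/h)=\eta+\log(1/\eps)$. Substitution in Eq.~\eqref{eq:G} proves Eq.~\eqref{eq:c}, and completes the proof of Theorem 2. $\square$

\subsection{Consequences for the simulation budget}
\noindent
For fixed $K\ge2$ and $\eps$, Eqs.~\eqref{eq:BV} and \eqref{eq:c} give
\begin{equation}
(K-1)\eta-O(1)\le R^*\le K\eta+O(1).
\end{equation}
No method with a fixed budget is therefore reliable for all $V$, however small the training loss. Quantitatively, Eq.~\eqref{eq:c} shows that $R^*\le1$ requires $M+1\ge e^{-4}\eps^{1/(K-1)}V$. In the other direction, $M\ge V/\eps$ ensures $R^*\le4K\eps$.

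The budget is thus linear in the volume ratio of one channel. If the channels constrain independent parameters, the joint volume ratio is $V^K$. For three channels with $V=10^3$ and $\eps=10^{-2}$, banks of $10^5$ datasets guarantee $R\le0.12$, even when the joint ratio is $10^9$.

\section{Cosmological inferences from the combined posterior}

\subsection{Calibration of uncertainties}
\noindent
{\bf Corollary 1.} \emph{Let $\mathcal C$ be any credible region with $\hat q(\mathcal C)\ge1-\alpha$, and let $\bar B$ denote the bound on $R$ in Eq.~\eqref{eq:main}. The probability $\alpha'$ that $\mathcal C$ misses the true parameter, averaged over the prior and the banks, satisfies}
\begin{equation}
\alpha'\le\alpha+\sqrt{2\alpha\bar B}+2\bar B .
\end{equation}

\noindent
\emph{Proof.} The risk $R$ is the relative entropy between $P(d\theta,d\omega)$ and $\hat q(d\theta|\omega)P_\omega(d\omega)$. The event $\theta\notin\mathcal C$ has probability $\alpha'$ under the first law and at most $\alpha$ under the second. If $\alpha'>\alpha$, data processing gives $\bar B\ge\kl(\alpha'\|\alpha)\ge(\alpha'-\alpha)^2/(2\alpha')$. Solving the quadratic inequality proves the claim. $\square$

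\subsection{Posterior consistency}
\noindent
By Proposition 1, consistency of the individual estimators does not imply consistency of their product. By Theorem 1, it does imply consistency of the rule \eqref{eq:rule}. Combining this with the classical progressive mixture estimator (see e.g.\ Ref.~\cite{YangBarron}) removes all regularity conditions.

\medskip\noindent
{\bf Corollary 2.} \emph{Let $\phi_k$ and $x_k$ be finite-dimensional, with $\Delta=0$ and finite $I_k$ and $w_k$. There is an ensemble training rule, using $N$ simulations of each channel separately, for which $R\to0$ as $N\to\infty$ and $\min_kM_k\to\infty$. In particular $\KL(p(\cdot|x)\|\hat q)\to0$ in probability.}

\medskip\noindent
\emph{Proof.} Fix a channel. Enumerate as $f_1,f_2,\dots$ the sigmoid networks in $(\phi,x)$ with one hidden layer and rational weights, with the output clipped to $[-\Lambda,\Lambda]$ for some integer $\Lambda$. Put $s^{(i)}=e^{f_i}/\int e^{f_i}d\pi_k$, and call its excess loss $\eps^{(i)}$.

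We first show that $\inf_i\eps^{(i)}=0$. Let $f$ be $\log r_k$ clipped to $[-\Lambda,\Lambda]$. Since $e^f\le r_k+e^{-\Lambda}$, its excess loss is at most $I_k-\E_kf+\log(1+e^{-\Lambda})$, which tends to zero as $\Lambda\to\infty$. Sigmoid networks with one hidden layer approximate any Borel function in probability, under any probability measure on Euclidean space~\cite{Hornik}. We apply this to $f$ under $\pi_k\otimes m_k$, which dominates the training law. Bounded convergence carries the approximation over to the loss.

Given training pairs $y_1,\dots,y_N$, put $\rho_i=1/[i(i+1)]$. Let $\bar s_t$ be the mixture of the $s^{(i)}$ with weights proportional to $\rho_i\prod_{\tau\le t}s^{(i)}(y_\tau)$. The estimator is the average of $\bar s_0,\dots,\bar s_N$. With one further independent pair $y_{N+1}$, telescoping gives
\begin{equation}
\prod_{t=0}^N\bar s_t(y_{t+1})=\sum_j\rho_j\prod_{\tau=1}^{N+1}s^{(j)}(y_\tau)\ge\rho_i\prod_{\tau=1}^{N+1}s^{(i)}(y_\tau)
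\end{equation}
for every $i$. Taking logarithms and means, and using convexity of the loss, we obtain
\begin{equation}
\E\,\eps_k\le\inf_i\Big[\eps^{(i)}+\frac{\log(1/\rho_i)}{N+1}\Big]\longrightarrow0 .
\end{equation}
Since $B_k$ is concave in $\eps_k$, Eq.~\eqref{eq:main} holds after averaging over training, with $\E\,\eps_k$ in place of $\eps_k$. Hence $R\to0$, and Markov's inequality gives convergence in probability. $\square$

\section{Future perspectives}
\noindent
The architecture proposed in Ref.~\cite{Addazi} can be given a proved accuracy with little coordination among experiments. Each collaboration releases its posterior network and a bank of simulations, and Eq.~\eqref{eq:rule} combines them. The results have the following limits, which indicate where further work is needed.
\begin{enumerate}
\item {\bf Sharpness.} The lower bound in Eq.~\eqref{eq:minimax} loses an additive $\log(1/\eps)$. When the total error is small, only Eq.~\eqref{eq:b} is informative. The linear dependence of the budget on $V$ is established, but its optimal dependence on $\eps$ is not.
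\item {\bf Nature of the guarantees.} They are averages over the prior, and they assume correct simulators. A validation set measures differences of $\eps_k$ between networks, whereas the absolute value requires knowledge of $I_k$. Corollary 2 concerns an idealized ensemble and says nothing about gradient descent.
\item {\bf Computation.} The rule needs networks with tractable densities, and $M_k+1$ evaluations per channel at each parameter point. Sampling errors are not included. Theorem 2 is a worst-case statement, and smooth problems with very large $V$ may admit cheaper methods.
\end{enumerate}

\end{document}
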